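\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{Characterisation of Mass-Stationary Random Measures on $\R^d$ by a Single Shift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Last and Thorisson characterised mass-stationarity of diffuse random measures by invariance under infinitely many preserving shifts against independent backgrounds. We show that one fixed bijective shift suffices for probability laws, with no background, provided that the measure does not charge the translates of its space of invariant directions. The shift can be arbitrarily short when the support is connected. For $\sigma$-finite laws exactly two shifts are needed. We also determine the number of shifts needed for probability laws of arbitrary random measures: either it is at most $d+1$, or no family of preserving shifts suffices.
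\end{abstract}

\section{Introduction}

A random measure is mass-stationary if the view from the origin is statistically the same as the view from the rest of its mass. This property singles out the Palm versions of stationary random measures \cite{LT09}. It implies that the distribution is unchanged when the origin is moved by a rule that preserves the measure. This paper asks how many such rules must be tested to obtain the converse.

Take first a simple point process on the line, with a point at the origin and infinitely many on each side. Here one test is enough: move the origin to the next point. A diffuse measure has no next point. One can move a unit of mass forward instead, but this does not give a characterisation. For a positive periodic density with unit mass per period, it leaves every distribution invariant.

Last and Thorisson \cite{LT15} obtained three characterisations on $\R^d$, each using infinitely many shifts. Their Theorem 6 treats strictly positive densities satisfying integrability conditions along lines. Their Theorem 7 treats diffuse measures $\xi$, using a sequence of stationary independent backgrounds and a continuum of shifts for each. Their Theorem 8 treats general $\xi$ by passing to $\xi\otimes\lambda_1$ on $\R^{d+1}$. Our aim is to find the least possible number of shifts. The shifts will be chosen once and for all, before the distribution and the accompanying random element $X$ are specified.

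Section 2 contains the definitions. The constructions occupy Sections 3 and 4. We first extract a background from the position of the origin in the mass, and then build a shift against that background.

The characterisations are in Sections 5--7. Suppose that $\xi$ does not charge the translates of its space of invariant directions. Theorem 2, the main result, says that one bijective shift then characterises mass-stationarity of finite laws. Its length exceeds the largest gap in the support by at most a prescribed $\varepsilon$. Theorem 3 and Proposition 1 say that the corresponding number for $\sigma$-finite laws is two. Corollary 1 applies this to the three settings of \cite{LT15}. Theorem 4 drops the assumption on $\xi$ and gives the exact number of shifts for finite laws. Section 8 contains remarks on sharpness.

We close the introduction with related work. For simple point processes, Heveling and Last \cite{HL} showed that the family of bijective shifts suffices without a background. Ferrari, Landim and Thorisson \cite[Theorem 5.1]{FLT} showed that it is enough to shift along a doubly infinite path through all the points, and such paths are constructed in \cite{HP,Timar}. This idea underlies Section 7. For diffuse measures on the line, a one-parameter family of shifts suffices \cite[Theorem 3.1]{LMT}. Whether backgrounds are needed for general diffuse measures is asked in \cite[Section 7]{LT11}.

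Our condition on invariant directions appears in the work of Khezeli and Mellick \cite{KM} on the existence of balancing allocations, which builds on \cite{LT21}. We borrow from them the use of lacunary sections transversal to the invariant directions. There are also close relatives in ergodic theory. Carderi and Le Ma\^itre \cite{CL} showed that the orbit full group of a free ergodic probability-preserving action of $\R^d$ has two topological generators. Le Ma\^itre and Slutsky \cite{LS} constructed maps of bounded displacement that are ergodic along the orbits of a flow, and our Lemma 5 is of that kind. In those results an invariant measure is given in advance, whereas here invariance is the conclusion.

\section{Preliminaries on mass-stationarity}

Write $\theta_t\xi=\xi(\cdot+t)$, and let $\lambda$ denote Lebesgue measure. To treat measures with and without backgrounds together, we let shifts depend on a \emph{state} $\omega\in S$. Here $S$ is an invariant Borel subset of a Polish space on which $\R^d$ acts continuously, by maps also written $\theta_t$. Each state determines measurably a nonzero locally finite measure $\xi_\omega$ on $\R^d$, with $\xi_{\theta_t\omega}=\theta_t\xi_\omega$. The main example is a set of measures, with the vague topology and $\xi_\omega=\omega$. Put
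\[
S^\circ=\{\omega\in S:0\in\supp\xi_\omega\}.
\]

The random element $X$ takes values in an arbitrary measurable space $(E,\mathcal E)$ on which $\R^d$ acts jointly measurably. A \emph{law} is a $\sigma$-finite measure $Q$ on $E\times S$ that is concentrated on $E\times S^\circ$. For $z=(x,\omega)$ we write $\xi_z=\xi_\omega$.

A law is \emph{mass-stationary} if the following holds for each bounded Borel set $A$ with $\lambda(A)>0=\lambda(\partial A)$. When $z$ has law $Q$, $U$ is independent and uniform on $A$, and $U'$ has conditional distribution $\xi_z(\cdot\mid A-U)$, then $(\theta_{U'}z,U+U')$ and $(z,U)$ have the same distribution. We use this definition only through the next theorem; see \cite{Mecke} and \cite[(2.7), Theorems 4.1 and 6.3]{LT09}.

\begin{theorem}
{\rm(a)} A law $Q$ is mass-stationary if and only if, for all measurable $f\geq0$,
\begin{equation}\label{mecke}
\iint f(\theta_tz,-t)\,\xi_z(dt)\,Q(dz)=\iint f(z,t)\,\xi_z(dt)\,Q(dz).
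\end{equation}
{\rm(b)} Let $(B,\beta)$ be a probability space and let $\psi:S\times B\to\R^d$ be measurable. Suppose that $(s,b)\mapsto s+\psi(\theta_s\omega,b)$ takes $\xi_\omega\otimes\beta$ to $\xi_\omega$ for every $\omega$. If $Q$ is mass-stationary, then $(z,b)\mapsto\theta_{\psi(\omega,b)}z$ takes $Q\otimes\beta$ to $Q$.
\end{theorem}

A measurable map $\pi:S\to\R^d$ is a \emph{preserving shift} if each allocation
\[
\tau_\omega(s)=s+\pi(\theta_s\omega)
\]
takes $\xi_\omega$ to itself. It is \emph{bijective} if each $\tau_\omega$ permutes $\supp\xi_\omega$. Shifts defined on $S^\circ$ are extended by $0$. A law is \emph{invariant} under $\pi$ if it is preserved by $\theta_\pi:z\mapsto\theta_{\pi(\omega)}z$. By Theorem 1(b), mass-stationary laws are invariant under all preserving shifts, so only the converse will need proof.

Let $H_\omega=\{t:\theta_t\omega=\omega\}$. The largest linear subspace $V_\omega$ of this closed group is the space of \emph{invariant directions}. With $W_\omega=V_\omega^\perp$, the group $H_\omega\cap W_\omega$ is discrete, and
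\[
\xi_\omega=\eta_\omega\otimes\lambda_{V_\omega}
\]
for a locally finite measure $\eta_\omega$ on $W_\omega$. We split $S$ into three invariant sets:
\begin{align*}
S_0&=\{\omega:\eta_\omega\text{ is diffuse}\},\\
S_1&=\{\omega:\eta_\omega\text{ is purely atomic, with atoms of equal mass}\},\\
S_2&=S\setminus(S_0\cup S_1).
\end{align*}
Thus $\omega\in S_0$ means that $\xi_\omega$ charges no translate of $V_\omega$. The \emph{gap} $g(\omega)\in[0,\infty]$ is the infimum of those $r>0$ for which any two points of $\supp\xi_\omega$ are joined by a finite chain in $\supp\xi_\omega$ with steps shorter than $r$. It vanishes when the support is connected.

All these objects are Borel. For $H_\omega$ and $V_\omega$ this holds because their graphs are closed in $S\times\R^d$. Hence $a(\omega)=\eta_\omega(\{0\})$ is Borel, and $S_0$, respectively $S_0\cup S_1$, is the set where $s\mapsto a(\theta_s\omega)$ is $\xi_\omega$-a.e.\ zero, respectively constant. For $g$, the chains may be taken from a measurable dense sequence in the support. We use the Lusin--Souslin and Lusin--Novikov theorems and the isomorphism theorems for standard Borel spaces and measures \cite{Kbook} without further comment.

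\section{Construction of an internal background}

In this section $S=S_0$ and $\delta>0$. We cut the mass into small cells and identify each cell with an interval. The identification must be exact, since the laws to be tested might live on an exceptional null set.

\begin{lemma}
Let $C$ be a standard Borel space, let $\Gamma\subseteq C\times\R^d$ be Borel, and let $(\gamma_c)$ be a kernel of diffuse probability measures with $\gamma_c(\Gamma_c)=1$. There is a Borel map on $C\times[0,1)$ which, for each $c$, is a bijection from $[0,1)$ to $\Gamma_c$ taking Lebesgue measure to $\gamma_c$.
\end{lemma}

\begin{proof}
By Mauldin's theorem \cite{Mauldin}, the existence of such a kernel gives a Borel isomorphism from $\Gamma$ to $C\times\R$ that fixes the first coordinate. So we may assume $\Gamma_c=\R$, and we may replace $[0,1)$ by $(0,1)$. The quantile function $q_c$ of $\gamma_c$ is jointly Borel, is injective, and takes Lebesgue measure to $\gamma_c$. Fix an uncountable Borel null set $Z\subset(0,1)$. The Borel sets
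\[
C\times Z\quad\text{and}\quad\{(c,s):s\notin q_c((0,1)\setminus Z)\}
\]
inject into each other by Borel maps fixing $c$: use $q_c$ in one direction and an injection $\R\to Z$ in the other. The Schr\"oder--Bernstein construction gives a Borel bijection fixing $c$. Use it to redefine $q_c$ on $Z$.
\end{proof}

For Borel $C\subseteq S$ put $N_\omega(C)=\{t\in W_\omega:\theta_t\omega\in C\}$. Call $C$ a \emph{net} if each $N_\omega(C)$ is locally finite and within distance $\delta$ of every point of $W_\omega$.

\begin{lemma}
Nets exist. Every net contains a Borel set $C$ for which there are Borel functions $m:C\to(0,\infty)$ and
\[
q:D=\{(c,u):c\in C,\ 0\leq u<m(c)\}\to\R^d,
\]
with $q(c,u)\in W_c$ and $|q|\leq\delta$, such that the following holds. For each $\omega$, the map $(t,u)\mapsto t+q(\theta_t\omega,u)$ is a bijection from
\[
D_\omega=\{(t,u):t\in N_\omega(C),\ 0\leq u<m(\theta_t\omega)\}
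\]
to $\supp\eta_\omega$, taking counting measure times Lebesgue measure to $\eta_\omega$. Moreover, $(c,u)\mapsto\theta_{q(c,u)}c$ is a Borel isomorphism from $D$ to $S^\circ$.
\end{lemma}

\begin{proof}
Kechris's theorem \cite{K92} gives a Borel set $C_0$ meeting every orbit, and a neighbourhood $O$ of $0$, such that $c,\theta_tc\in C_0$ and $t\in O$ imply $\theta_tc=c$. Since $H_\omega\cap W_\omega$ is discrete, $M_\omega=N_\omega(C_0)$ is locally finite. It is also nonempty. Choose a $\delta$-dense lattice $L_\omega$ in $W_\omega$ as a Borel function of $W_\omega$. The set
\[
\bigcup_{v\in M_\omega}\{t\in v+L_\omega:|t-v|\leq\operatorname{dist}(t,M_\omega)+2\delta\}
\]
is locally finite. It is $\delta$-dense: given $s\in W_\omega$, take $v$ nearest to $s$ and $t\in v+L_\omega$ within $\delta$ of $s$. The states for which this set contains $0$ form a net.

Now let $C'$ be any net. Form the Voronoi cells of $N_\omega(C')$ in $W_\omega$, breaking ties lexicographically, and delete the centres whose cells are $\eta_\omega$-null. The remaining centres form $N_\omega(C)$ for a Borel set $C\subseteq C'$. The set of points within $\delta$ of them is closed and carries $\eta_\omega$, so it contains $\supp\eta_\omega$. Form the Voronoi cells of $N_\omega(C)$ and intersect them with $\supp\eta_\omega$. Each resulting cell lies within $\delta$ of its centre. It has positive mass, because deleting centres only enlarges the remaining Voronoi cells.

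For $c\in C$, let $\Gamma_c$ be the cell with centre $0$ and put $m(c)=\eta_c(\Gamma_c)$. Lemma 1, after rescaling, gives $q$. Finally, the representations $\omega=\theta_{q(c,u)}c$ correspond, through $t=-q(c,u)$, to the points of $D_\omega$ that are mapped to $0$. For $\omega\in S^\circ$ there is exactly one.
\end{proof}

We shall need shifts that also update an auxiliary variable. Let $(B,\beta)$ and $(B',\beta')$ be standard Borel probability spaces. A \emph{move} $R$ from $B$ to $B'$ is a Borel map $(t,b'):S^\circ\times B\to\R^d\times B'$ such that, for each $\omega$,
\[
R_\omega(s,b)=\big(s+t(\theta_s\omega,b),\,b'(\theta_s\omega,b)\big)
\]
maps $\supp\xi_\omega\times B$ into $\supp\xi_\omega\times B'$ and takes $\xi_\omega\otimes\beta$ to $\xi_\omega\otimes\beta'$. We call $|t|$ its \emph{length}. It acts on $E\times S^\circ\times B$ by $(z,b)\mapsto(\theta_tz,b')$, and we write $R\mu$ for the image of a measure $\mu$.

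Moves are composed by composing the maps $R_\omega$. If all $R_\omega$ are bijections, we call $R$ \emph{bijective}. In that case $(\omega,b')\mapsto R_\omega^{-1}(0,b')$ is the inverse move, and the action of $R$ is a bimeasurable bijection. A move from the one-point space $*$ to itself is a preserving shift.

\begin{lemma}
If $\beta$ is diffuse, there is a bijective move $\Psi$ from $B$ to $*$ of length at most $2\delta$. For every mass-stationary law $Q$ we have $\Psi(Q\otimes\beta)=Q$.
\end{lemma}

\begin{proof}
Fix a Borel bijection $J:[0,1)\times B\to[0,1)$ taking $\lambda_1\otimes\beta$ to $\lambda_1$. For $\omega=\theta_{q(c,u)}c$ put
\[
t(\omega,b)=q\big(c,\,m(c)J(u/m(c),b)\big)-q(c,u).
\]
Then $\Psi_\omega$ leaves the $V_\omega$-coordinate and the cell unchanged, and acts within each cell as a rescaled copy of $J$. So $\Psi$ is a bijective move. The last claim is Theorem 1(b).
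\end{proof}

\section{Construction of the shift}

As in \cite[Section 8]{LT15}, we pass to $\xi\otimes\lambda_1$ on $\R^{d+1}$. Here the extra dimension serves to force the background to be independent. Let $\R^{d+1}$ act on $E$ and $S$ through its first $d$ coordinates, and call the multiples of $e=(0,\dots,0,1)$ \emph{vertical}.

Choose a basis of $\R^{d+1}$ in which $e$ has rationally independent coordinates, and whose half-open parallelepiped $P$ has diameter less than $\delta$. Let $L$ be the lattice it generates. Let $\bar K$ be the compact group of sequences $y=(y_0\supset y_1\supset\cdots)$, where $y_n$ is a coset of $2^nL$ in $\R^{d+1}$. Let $\beta$ be its Haar probability measure, and put $\theta_py=(y_n-p)_n$. This action is free and preserves $\beta$.

The \emph{$n$-boxes} $v+2^nP$, $v\in y_n$, form nested partitions of $\R^{d+1}$. Let $K$ be the invariant Borel set of those $y$ for which any two points lie in a common box. The probability that a given ball meets two $n$-boxes is $O(2^{-n})$, so $\beta(K)=1$. By Kronecker's theorem the vertical line is dense in each $\R^{d+1}/2^nL$, and hence in $\bar K$. Therefore
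\begin{equation}\label{haar}
\text{a finite vertically invariant measure on $K$ is a multiple of $\beta$.}
\end{equation}

Put $\hat S=S\times K$, and associate with $\hat\omega=(\omega,y)$ the measure $\hat\xi_{\hat\omega}=\xi_\omega\otimes\lambda_1$. Then $\hat S^\circ=S^\circ\times K$.

\begin{lemma}
Let $\hat\pi=(t,v)$ be a bijective preserving shift on $\hat S$, with values in $\R^d\times\R$. Then $(\omega,y)\mapsto(t(\omega,y),\theta_{\hat\pi(\omega,y)}y)$ is a bijective move $R$ from $K$ to $K$, whose action is $\theta_{\hat\pi}$.
\end{lemma}

\begin{proof}
Fix $\omega$, and let $\hat\tau$ denote the allocations of $\hat\pi$. The map $(p,y)\mapsto(\hat\tau_{(\omega,y)}(p),y)$ is a bijection of $\supp\xi_\omega\times\R\times K$ preserving $\xi_\omega\otimes\lambda_1\otimes\beta$. So is $(p,y)\mapsto(p,\theta_py)$. Conjugating the first map by the second, and writing $p=(s,r)$, gives
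\[
((s,y),r)\mapsto\big(R_\omega(s,y),\,r+v(\theta_s\omega,y)\big).
\]
Since this map is bijective, so is $R_\omega$. Taking inverse images of sets $A\times[0,1]$ shows that $R_\omega$ preserves $\xi_\omega\otimes\beta$.
\end{proof}

The action on $\hat S$ is free and $\hat\xi$ is diffuse, so Lemma 2 applies to $\hat S$ with the net $\{(\omega,y):y_0=L\}$. Until the end of Section 6, the symbols $C,m,q,D,\Gamma$ refer to this application. Call the points of $N_{\hat\omega}(C)\subseteq y_0$ \emph{sites}, and identify $\supp\hat\xi_{\hat\omega}$ with $D_{\hat\omega}$.

\begin{lemma}
There is a bijective preserving shift $\hat\pi$ on $\hat S$, with $|\hat\pi|\leq g+5\delta$, such that $(p,u),(p',u')\in D_{\hat\omega}$ lie on the same orbit of its allocation whenever $u-u'$ is a dyadic rational.
\end{lemma}

\begin{proof}
We use cutting and stacking. Fix $\hat\omega$ and join two sites if their distance is at most $g(\omega)+3\delta$. This graph is connected: points of $\supp\hat\xi_{\hat\omega}$ are linked by chains with steps shorter than $g(\omega)+\delta$, and each is within $\delta$ of the centre of its cell. An \emph{$n$-cluster} is a component of the graph restricted to an $n$-box. Clusters are finite and nested, and any two sites eventually share a cluster. Write $A^+$ for the $(n+1)$-cluster containing the $n$-cluster $A$.

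For each site $p$ choose dyadic rationals
\[
0=\alpha_0(p)<\alpha_1(p)<\cdots\uparrow m(\theta_p\hat\omega)
\]
as Borel functions of the limit, and put $\Delta_n=\alpha_n-\alpha_{n-1}$. Recursively for $n\geq1$, give each $n$-cluster $A$ a width $w_A$. This is the largest number $2^{-k}$, $k\geq0$, which divides $\alpha_n(p)$ for all $p\in A$, divides the widths of the $(n-1)$-clusters in $A$ if $n\geq2$, and satisfies
\begin{equation}\label{width}
4|A^+|\,w_A\leq\min\{\Delta_n(p),\Delta_{n+1}(p):p\in A^+\}.
\end{equation}
Cut the sets $\{p\}\times[0,\alpha_n(p))$, $p\in A$, into half-open intervals of length $w_A$, called \emph{bricks}. A brick is \emph{fresh} if it lies in $\{p\}\times[\alpha_{n-1}(p),\alpha_n(p))$. We shall list all the bricks of $A$ in a \emph{tower}, so that the first and last are fresh and consecutive bricks lie at equal or adjacent sites.

Suppose this has been done at stage $n-1$. Slice the tower of each $(n-1)$-cluster $A'\subseteq A$ into $w_{A'}/w_A$ \emph{columns}. A column consists of the subintervals of length $w_A$ that have the same relative position in the successive bricks. At stage $1$ there are no columns. Now proceed as follows.
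\begin{enumerate}
\item Start the list with a fresh brick.
\item For each column in turn, follow a self-avoiding path in $A$ from the current site to the first site of the column, appending an unused fresh brick at each site of the path. Then append the column.
\item For each $p\in A$ in turn, follow a self-avoiding path in $A$ to $p$, appending fresh bricks in the same way.
\item Insert each remaining fresh brick directly after a fresh brick at the same site.
\end{enumerate}
There are enough fresh bricks. Indeed, by \eqref{width} for $A$ and for the clusters $A'$, the total length used at a site $p$ in the first three steps is at most
\[
(1+|A|)w_A+\sum_{A'}w_{A'}\leq\tfrac12\Delta_n(p)+\tfrac14\Delta_n(p).
\]
Make all choices by lexicographic order. The construction is then Borel and commutes with shifts of $\hat\omega$.

Translate each brick of a tower, except the last, onto the next brick. Since columns are kept intact, the map so defined at one stage extends that of the previous stage. Every point of $D_{\hat\omega}$ belongs to some tower, and at all later stages it lies in neither a first nor a last brick. The union of these maps is therefore a bijection of $D_{\hat\omega}$. It is a piecewise translation, so it preserves the measure. The corresponding map $\hat\tau_{\hat\omega}$ of $\supp\hat\xi_{\hat\omega}$ moves points by at most $g(\omega)+5\delta$. By equivariance it is the allocation of $\hat\pi(\hat\omega)=\hat\tau_{\hat\omega}(0)$.

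Finally, let $u-u'$ be dyadic. The widths of the clusters containing $p$ tend to $0$ by \eqref{width}. So $(p,u)$ and $(p',u')$ eventually lie in a common tower whose width divides $u-u'$. They then have the same relative position in their bricks, and hence lie on one orbit.
\end{proof}

By Lemma 2, each point of $E\times\hat S^\circ$ is uniquely of the form $\theta_{q(c,u)}\zeta$, with $\zeta=(x,c)\in E\times C$ and $0\leq u<m(c)$. We use $(\zeta,u)$ as coordinates and write $m(\zeta)=m(c)$, $\Gamma_\zeta=\Gamma_c$. For $\ell\in L$ and dyadic $b$, consider the injection
\begin{equation}\label{partial}
(\zeta,u)\mapsto(\theta_\ell\zeta,u+b),
\end{equation}
defined where both sides lie in $E\times D$. By Lemma 5, its domain splits into countably many measurable sets on each of which it is a power of $\theta_{\hat\pi}$. Thus it preserves every measure that is invariant under $\hat\pi$.

\section{Characterisation in the finite case}

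We now combine the two constructions.

\begin{theorem}
Let $S=S_0$ and $\varepsilon>0$. There is a bijective preserving shift $\pi$, with $|\pi|\leq g+\varepsilon$, such that for every $E$ a finite law on $E\times S$ is mass-stationary if and only if it is invariant under $\pi$.
\end{theorem}

\begin{proof}
Take $\delta=\varepsilon/9$. Let $T$ be the move from $K$ to $K$ given by Lemmas 4 and 5, and let $\Psi$ be the move from $K$ to $*$ given by Lemma 3. Then
\[
\pi=\Psi\circ T\circ\Psi^{-1}
\]
is a bijective preserving shift of length at most $g+9\delta$. Let $Q$ be a finite law invariant under $\pi$. Then $\mu=\Psi^{-1}Q$ is a finite measure on $E\times\hat S^\circ$ that is invariant under $\hat\pi$.

Fix a dyadic $b>0$ and a measurable set $A\subseteq\{\zeta:m(\zeta)\geq b\}$. By \eqref{partial} with $\ell=0$, the finite measure $\mu(A\times\cdot)$ gives equal mass to dyadic subintervals of $[0,b)$ of equal length. On $[0,b)$ it is thus Lebesgue measure times $\nu(A)=\mu(A\times[0,b))/b$. This factor does not change when $b$ is decreased, so it defines a measure $\nu$ on $E\times C$. The sets $\{m\geq b\}\times[0,b)$ cover $E\times D$, and hence
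\begin{equation}\label{product}
\int f\,d\mu=\int\!\!\int_0^{m(\zeta)}f(\zeta,u)\,du\,\nu(d\zeta),\qquad f\geq0.
\end{equation}
By Lemma 6 below, $\mu$ is mass-stationary with respect to $\hat\xi$, and its marginal $Q'$ on $E\times S$ is mass-stationary with respect to $\xi$.

Constant vertical shifts preserve $\hat\xi$, so they leave $\mu$ invariant by Theorem 1(b). They act trivially on $E\times S$. Applying \eqref{haar} to $\mu(A\times\cdot)$, for measurable $A\subseteq E\times S$, gives $\mu=Q'\otimes\beta$. By Lemma 3,
\[
Q=\Psi\mu=\Psi(Q'\otimes\beta)=Q'.
\]
Thus $Q$ is mass-stationary.
\end{proof}

Informally, $\pi$ reads a background from the position of the origin in its cell, takes one step against that background, and stores the updated background in the new position. Nothing is assumed about the distribution of what is read. Its independence follows from the invariance.

The next lemma completes the proof and will be used again in Section 6.

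\begin{lemma}
Let $\mu$ be invariant under $\hat\pi$ and of the form \eqref{product}. Then $\mu$ satisfies \eqref{mecke} for $\hat\xi$, and its marginal on $E\times S$ satisfies \eqref{mecke} for $\xi$.
\end{lemma}

\begin{proof}
For $\ell\in L$ put $C_\ell=\{\zeta\in E\times C:\theta_\ell\zeta\in E\times C\}$. Apply \eqref{partial}, with $b=0$, to sets $A\times[0,1/k)$, where $A\subseteq C_\ell$ and both $m$ and $m\circ\theta_\ell$ are at least $1/k$ on $A$. Letting $k\to\infty$ shows that $\theta_\ell$ takes $\nu|_{C_\ell}$ to $\nu|_{C_{-\ell}}$.

By \eqref{product} and Lemma 2, the right-hand side of \eqref{mecke} for $\mu$ is
\[
\sum_{\ell\in L}\int_{C_\ell}\int_{\Gamma_\zeta}\int_{\ell+\Gamma_{\theta_\ell\zeta}}
f(\theta_s\zeta,t-s)\,\hat\xi_\zeta(dt)\,\hat\xi_\zeta(ds)\,\nu(d\zeta).
\]
Substitute $\zeta'=\theta_\ell\zeta$, $\ell'=-\ell$, $s'=t-\ell$ and $t'=s-\ell$. This gives the same expression with integrand $f(\theta_t\zeta,s-t)$, which is the left-hand side of \eqref{mecke}. For the marginal, use test functions $f_0(z,t)1\{|r|\leq1/2\}$, where $z\in E\times S$ and $(t,r)\in\R^d\times\R$.
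\end{proof}

\section{Characterisation in the $\sigma$-finite case}

The results of \cite{LT15} allow infinite laws. In that generality one more shift is needed.

\begin{theorem}
Let $S=S_0$ and $\varepsilon>0$. There are preserving shifts $\pi_1,\pi_2$, with $|\pi_i|\leq g+\varepsilon$, such that for every $E$ a $\sigma$-finite law on $E\times S$ is mass-stationary if and only if it is invariant under both.
\end{theorem}

\begin{proof}
Take $\delta=\varepsilon/9$, and give $B=K\times[0,1)$ the measure $\beta\otimes\lambda_1$. Let $\Psi$ be the move of Lemma 3 from $B$ to $*$. Define four moves from $B$ to $B$, writing $(y,r)$ for a point of $B$.
\begin{itemize}
\item $R_0$ has length zero. It acts on $B$ as an irrational rotation, transferred from the circle by a measure-preserving Borel isomorphism.
\item $R_1$ discards $(y,r)$ and then applies $\Psi^{-1}$.
\item $R_2$ keeps $r$ and applies the move $T$ given by Lemmas 4 and 5.
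\item $R_3$ keeps $r$ and applies $(\zeta,u)\mapsto(\zeta,\,u+rm(\zeta)\bmod m(\zeta))$. For each $r$ this is a bijective preserving shift on $\hat S$, so $R_3$ is a move by Lemma 4.
\end{itemize}
Give $B'=B\times\Z/4\Z$ the product probability measure $\beta'$. On $B'$, let $T_1$ keep the last coordinate $i$ and apply $R_i$, and let $T_2$ replace $i$ by $i+1$. With $\Psi'$ the move of Lemma 3 from $B'$ to $*$, put
\[
\pi_k=\Psi'\circ T_k\circ\Psi'^{-1},\qquad k=1,2.
\]
These are preserving shifts of length at most $g+9\delta$.

Let $Q$ be invariant under both. The $\sigma$-finite measure $\Psi'^{-1}Q$ is invariant under $T_2$, so it equals $\sum_i\mu\otimes\delta_i$ for some $\mu$ on $E\times S^\circ\times B$. It is invariant under $T_1$, so $R_i\mu=\mu$ for all $i$. Let $Q'$ be the marginal of $\mu$ on $E\times S^\circ$.

Invariance under $R_1$ says that $\mu=\Psi^{-1}Q'$. Hence $Q'=\Psi\mu$ is $\sigma$-finite. If $Q'(A)<\infty$, then $\mu(A\times\cdot)$ is a finite measure on $B$ that is invariant under the rotation $R_0$. It follows that $\mu=Q'\otimes\beta\otimes\lambda_1$.

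By invariance under $R_2$, the measure $Q'\otimes\beta$ is invariant under $\hat\pi$. By invariance under $R_3$, after integrating out $r$, it is unchanged when $u$ is resampled uniformly from $[0,m(\zeta))$. So it has the form \eqref{product}, with $\nu(A)=\int1_A(\zeta)m(\zeta)^{-1}\,d(Q'\otimes\beta)$. By Lemma 6, $Q'$ is mass-stationary. Finally, Lemma 3 gives $Q=\Psi'(4Q'\otimes\beta')=4Q'$.
\end{proof}

The move $R_1$ is not injective. This cannot be avoided, and neither can the second shift.

\begin{proposition}
Let $S=S_0\neq\emptyset$. Given one preserving shift, or countably many bijective preserving shifts, there is a $\sigma$-finite law that is invariant under them and is not mass-stationary. No element $X$ is needed.
\end{proposition}

\begin{proof}
Counting measure on a nonempty countable set $A\subseteq S^\circ$ is not mass-stationary. Indeed, $\{t:\theta_t\omega\in A\}$ is a countable union of translates of $V_\omega$, so \eqref{mecke} fails for $f(\omega,t)=1_A(\omega)$. For bijective shifts, let $A$ be an orbit of the group they generate.

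For a single shift, fix $\omega$. Since $\tau_\omega$ preserves the $\sigma$-finite measure $\xi_\omega$, disintegration gives a Markov kernel $k$ with
\[
\xi_\omega(ds)\,k(s,dt)=\xi_\omega(dt)\,\delta_{\tau_\omega(t)}(ds).
\]
Start from $s_0$ with law $\xi_\omega$, and run $\tau_\omega$ forwards and $k$ backwards. Almost every resulting sequence $(s_i)_{i\in\Z}$ lies in $\supp\xi_\omega$ and satisfies $\tau_\omega(s_i)=s_{i+1}$. Fix one. If the states $\theta_{s_i}\omega$ are distinct, let $A$ consist of them. Otherwise they contain a cycle of $\theta_\pi$, and we let $A$ be that cycle.
\end{proof}

We can now strengthen Theorems 6--8 of \cite{LT15}.

\begin{corollary}
In each of the following cases, mass-stationarity of $(X,\xi)$ is equivalent to invariance under one fixed preserving shift if the law is finite, and under two if it is $\sigma$-finite.
\begin{enumerate}
\item[\rm(i)] $\xi$ charges no affine hyperplane and is not a multiple of $\lambda$. The shifts act on $(X,\xi)$ and depend only on $\xi$.
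\item[\rm(ii)] $\xi$ is diffuse. The shifts act on $(X,Y,\xi)$ and depend only on $(Y,\xi)$, where $Y$ is an independent uniform translate of $\Z^d$.
\item[\rm(iii)] $\xi$ is arbitrary. The shifts are those of {\rm(ii)} for $\xi\otimes\lambda_1$ on $\R^{d+1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i), take $\omega=\xi$. Each translate of $V_\omega$ lies in a hyperplane, so $S=S_0$. In (ii), take $\omega=(Y,\xi)$. Then $V_\omega=\{0\}$, so again $S=S_0$. Since $Y$ is stationary and independent, \eqref{mecke} holds with $Y$ if and only if it holds without. Case (iii) follows from (ii), because $(X,\xi)$ is mass-stationary if and only if $(X,\xi\otimes\lambda_1)$ is \cite[Proposition 1]{LT15}.
\end{proof}

Case (i) includes every locally integrable density that is not a.e.\ constant, with no positivity assumption and no condition along lines. For constant densities mass-stationarity is just stationarity.

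\section{Characterisation in the general case}

We now allow any $S$ and return to finite laws. For $\omega\in S_1$, the support of $\xi_\omega$ is a locally finite union of translates of $V_\omega$. We call them \emph{flats}; they all carry the same density. Let $n=n(\omega)\leq\infty$ be the number of flats modulo $H_\omega$. This is also the size of the \emph{class} $\{\theta_s\omega:s\in\supp\xi_\omega\}$.

Let $\rho=\rho(\omega)$ be the least number of generators of a dense subgroup of $H_\omega$. If $H_\omega\cong\R^k\times\Z^l$, then $\rho=l$ for $k=0$, and $\rho=k+l+1$ for $k>0$. In the latter case $k+l$ vectors spanning $\R^{k+l}$ generate a discrete group, while one more suffices by Kronecker's theorem. Define
\[
\kappa(\omega)=
\begin{cases}
1,&\omega\in S_0,\text{ or }\omega\in S_1\text{ and }\rho=0,\\
1+\lceil(\rho-1)/n\rceil,&\omega\in S_1,\ \rho\geq1,\ n<\infty,\\
2,&\omega\in S_1,\ \rho\geq1,\ n=\infty,\\
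\infty,&\omega\in S_2.
\end{cases}
\]
Thus $\kappa\leq d+1$ outside $S_2$, with equality when $\omega$ is Lebesgue measure.

\begin{theorem}
Let $j\geq1$ be an integer.
\begin{enumerate}
\item[\rm(a)] If $\kappa\leq j$ on $S$, there are $j$ bijective preserving shifts such that, for every $E$, a finite law is mass-stationary if and only if it is invariant under them.
\item[\rm(b)] Suppose that some finite mass-stationary law charges $\{\kappa>j\}$. Then for any $j$ preserving shifts there is, for a suitable $E$, a finite law that is invariant under them and is not mass-stationary.
\item[\rm(c)] If some finite mass-stationary law charges $S_2$, there is a finite law that is invariant under all preserving shifts and is not mass-stationary.
\end{enumerate}
\end{theorem}

\begin{proof}
Both invariance and \eqref{mecke} can be checked separately on the pieces of a countable partition of $S$ into invariant Borel sets.

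(a) By Theorem 2 we may assume that $S=S_1$ and that $k,l,n$ are constant. Choose an orthonormal basis of $V_\omega$ and a basis of $H_\omega\cap W_\omega$ as Borel functions of $H_\omega$. They give isomorphisms $\varphi_\omega:\R^k\times\Z^l\to H_\omega$, and hence generators $h_1(\omega),\dots,h_\rho(\omega)$ of a dense subgroup of $H_\omega$. These are constant on orbits.

The orbit relation of a Borel $\R^d$-action, restricted to a Borel set meeting each orbit in a countable set, is hyperfinite \cite[Theorem 1.16]{JKL}. A hyperfinite relation is generated by one Borel automorphism \cite[Theorem 5.1]{DJK}. So there is a Borel bijection $\sigma$ of $S^\circ$ whose orbits are the classes. Choose a Borel $\pi_1(\omega)\in\supp\eta_\omega$ with $\theta_{\pi_1(\omega)}\omega=\sigma\omega$. If $n<\infty$, the sum of $\pi_1$ over a class lies in $H_\omega$. If also $\rho\geq1$, add an element of $H_\omega$ to $\pi_1$ at one point of each class so that this sum becomes $h_1$. The allocation $\tau_\omega$ of $\pi_1$ commutes with translations by $H_\omega$ and induces $\sigma$ on $\supp\xi_\omega/H_\omega$. It therefore permutes the flats by translations, and $\pi_1$ is bijective and preserving.

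The other shifts take values in $H_\omega$, which makes them bijective and preserving. If $n<\infty$, number the points of each class in a Borel way. The shifts $\pi_2,\dots,\pi_j$ have $(j-1)n\geq\rho-1$ values on a class, and we let these include $h_2,\dots,h_\rho$. If $n=\infty$ and $\rho\geq1$, split $S^\circ$ into $\rho$ Borel sets that each meet every class, and let $\pi_2=h_i$ on the $i$th set. This is possible because a countable Borel equivalence relation with infinite classes has a Borel subrelation with classes of size $\rho$ \cite[Proposition 7.4]{KMi}. All unspecified values are $0$.

Let $Q$ be finite and invariant under these shifts, and write $T=\theta_{\pi_1}$. Each $\theta_{h_i}$ preserves $Q$. Indeed, either $\theta_{h_i}=T^n$, or $\theta_{h_i}$ preserves the restriction of $Q$ to $E\times A$ for a Borel set $A$ meeting every class. In the second case we use that $\theta_{h_i}$ fixes $\omega$ and commutes with $T$.

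By cutting $S^\circ$ into countably many pieces, we see that $\theta_h$ preserves $Q$ whenever $h(\omega)$ is a Borel choice from the group generated by the $h_i(\omega)$. Any Borel choice $h(\omega)\in H_\omega$ is a pointwise limit of such choices. Apply dominated convergence to functions $f(x)1_A(\omega)$, with $f$ as in Lemma 7 below. That lemma and the monotone class theorem show that $\theta_h$ preserves $Q$ for every such $h$.

For $\omega\in S^\circ$ put $t_i=\tau_\omega^i(0)$. The cosets $t_i+H_\omega$ partition $\supp\xi_\omega$, where $i$ runs through $\Z$ or $\Z/n\Z$. Since $t_i(\sigma^{-i}\omega)=-t_{-i}(\omega)$ and $a$ is constant on classes, for each $v\in\R^k\times\Z^l$ we have
\[
\int a\,f\big(\theta_{\varphi(v)}T^iz,\,-t_i-\varphi(v)\big)\,Q(dz)
=\int a\,f\big(z,\,t_{-i}-\varphi(v)\big)\,Q(dz).
\]
Integrating $v$ against Lebesgue measure times counting measure, and summing over $i$, gives \eqref{mecke}.

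(c) Let $Q\neq0$ be finite, mass-stationary and carried by $S_2$. The allocation of a preserving shift $\pi$ translates $V_\omega$ onto $\pi(\omega)+V_\omega$, so $a\circ\theta_\pi\geq a$. Since $Q$ is finite and invariant, equality holds $Q$-a.e. Hence $e^{-a}Q$ is invariant under every preserving shift. If it also satisfied \eqref{mecke}, comparison with \eqref{mecke} for $Q$ would give $a(\theta_t\omega)=a(\omega)$ for $\xi_\omega$-a.e.\ $t$, $Q$-a.e. This is impossible on $S_2$.

(b) By (c) we may assume that the law charges $S_1\cap\{\kappa>j\}$. On $S_1$ a preserving allocation translates each flat. As the flats have equal density, it permutes them and so is bijective.

Suppose first that some $\omega\in S_1\cap S^\circ$ has $n<\infty$ and $\kappa>j$, so that $\rho>1+(j-1)n$. The $j$ allocations define an action of the free group on $j$ generators on $\supp\xi_\omega$, commuting with $H_\omega$. The stabiliser of the coset $H_\omega$ has index at most $n$. By Schreier's formula it is generated by at most $1+(j-1)n$ elements. It acts on $H_\omega$ by translations, and the closure $F$ of this group of translations is thus a proper subgroup of $H_\omega$.

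Take $E=\R^d/F$. The pairs $(F-s,\theta_s\omega)$, with $s$ in the orbit of $0$ under the free group, form a finite set that each of the $j$ shifts permutes. The only such pair with state $\omega$ is $(F,\omega)$. Fix $h\in H_\omega\setminus F$. Counting measure on the set is not invariant under the preserving shift that equals $h$ on the orbit of $\omega$ and $0$ elsewhere. So it is not mass-stationary.

Otherwise $j=1$, and there is a finite mass-stationary law $Q\neq0$ of the state, carried by $S_1\cap\{n=\infty,\rho\geq1\}$. Let $\tau$ be the allocation of the given shift $\pi$, and put
\[
X(\omega)=\{\tau_\omega^i(0):i\in\Z\}.
\]
Either this trajectory visits distinct flats, or it is a finite union of cosets of a cyclic group. In both cases it is locally finite. Let $E$ be the space of locally finite sets. Since $X(\theta_\pi\omega)=X(\omega)-\pi(\omega)$, the law of $(X(\omega),\omega)$ is invariant under $\pi$.

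If this law were mass-stationary, \eqref{mecke} with $f=1\{0\notin x\}$ would show that $X(\omega)$ carries $\xi_\omega$, so that $X(\omega)=\supp\xi_\omega$, $Q$-a.e. A nonzero $h\in H_\omega$ would then equal $\tau_\omega^i(0)$ for some $i\neq0$. This gives $n\leq|i|$, a contradiction.
\end{proof}

The following standard smoothing argument was used in part (a).

\begin{lemma}
The $\sigma$-field $\mathcal E$ is generated by the algebra of bounded measurable functions $f$ for which $t\mapsto f(\theta_tx)$ is continuous for every $x$.
\end{lemma}

\begin{proof}
Consider the function $x\mapsto\int_{[0,1]^d}G(s,\theta_sx)\,ds$. It belongs to the algebra when $G$ is the indicator of a measurable rectangle. Hence it is measurable in the generated $\sigma$-field for all bounded measurable $G$. The choice $G(s,x)=1_A(\theta_{-s}x)$, with $A\in\mathcal E$, gives $1_A$.
\end{proof}

\section{Final remarks on sharpness}

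The term $g$ in Theorems 2 and 3 cannot be lowered in general. Let $\xi$ be Lebesgue measure restricted to two balls at distance $g>0$, and let $S$ be its orbit. A preserving shift with $|\pi|<g$ keeps almost every point in its own ball. So the law of $\theta_s\xi$, with $s$ uniform on one of the balls, is invariant under all such shifts. It is not mass-stationary.

If $\xi_\omega$ is diffuse and $\omega\in S_1$, then $V_\omega\neq\{0\}$ and $\rho\geq2$. Among diffuse measures, therefore, $\kappa=1$ exactly on $S_0$. In the sense of Theorem 4(b), the hypothesis of Theorem 2 is then necessary as well as sufficient. The lower bounds on $S_1$ use the freedom to choose $X$, and we have not determined the number of shifts needed on $S_1$ for infinite laws.

Finally, for $d\geq2$ the background in Corollary 1(ii) cannot be dropped, however many shifts are used. Give the hyperplanes $\{i\}\times\R^{d-1}$, $i\in\Z$, density $1$ for even $i$ and density $2$ for odd $i$. This measure is diffuse and periodic, so its orbit carries a finite mass-stationary law. It lies in $S_2$, and Theorem 4(c) applies. The obstruction is that of unequal atoms, found in \cite[Example 7.1]{LT09}, here spread along invariant directions.

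\end{document}
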